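\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,hyperref}
\usepackage[headings]{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbf{A}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\p}{\mathfrak{p}}
\renewcommand{\P}{\mathfrak{P}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\g}{\gamma}
\newcommand{\w}{\omega}
\newcommand{\e}{\epsilon}
\newcommand{\hs}{\widehat{\sigma}}
\newcommand{\ol}{\overline}
\newcommand{\bs}{\backslash}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
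\newcommand{\Nm}{\operatorname{N}}
\newcommand{\Nrd}{\operatorname{Nrd}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\meas}{\operatorname{meas}}
\newcommand{\smat}[4]{\bigl(\begin{smallmatrix}{#1}&{#2}\\{#3}&{#4}\end{smallmatrix}\bigr)}

\begin{document}
\title{Counting newforms of prescribed local type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an explicit formula for the trace of a Hecke operator on the span of the newforms of
weight $k\ge 2$ that have prescribed square-integrable components at some primes and prescribed
principal series inertial types at the others. The conductors and the nebentypus are arbitrary,
and the exceptional supercuspidals at $2$ are included. This extends a formula of Knightly for
supercuspidals of conductor at most $p^3$. We deduce a dimension formula in which the
contribution of the involutions is expressed through root numbers of twists. As an application,
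every tuple of local types of the correct parity occurs in every weight $k\ge 27$, and every such
tuple of supercuspidals occurs in every weight $k\ge 9$. Both bounds are sharp.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}

A newform $h$ has a local component $\pi_{h,p}$ at each prime $p$, and the space of newforms of a
given weight and level splits according to the components at the ramified primes. Knightly
\cite[\S1.2]{K} posed the problem of finding the dimensions of the summands and the traces of the
Hecke operators on them. He solved it for $k>2$ when every ramified component is supercuspidal of
conductor $p^2$ or $p^3$ \cite[Theorem 1.1]{K}. For higher conductors he reduced it to local
orbital integrals, which were left unevaluated.

Dimensions for square-free level had been found by Martin \cite{Ma}. Knightly and Martin \cite{KM}
later obtained a dimension formula for supercuspidals of any odd conductor exponent at odd primes
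(exponent $3$ at $p=3$), with trivial nebentypus, $k\ge4$, and an auxiliary level. They use
Galois conjugation to avoid the orbital integrals, and point out that this does not give the
traces of Hecke operators. Asymptotic formulas are due to Weinstein \cite{W} for inertial types,
and to Kim, Shin and Templier \cite{KST} for supercuspidals.

In this paper we solve the problem for all square-integrable components, and for principal series
components up to inertial equivalence, in every weight $k\ge 2$.

\subsection{Description of main results}

Fix a Hecke character $\w$ of $\Q$ of finite order. Two infinite-dimensional irreducible
representations of $\GL_2(\Q_p)$ with central character $\w_p$ have the same {\bf type} if they
are isomorphic, or if both are principal series and their inducing pairs of characters agree on
$\Z_p^*$ up to order. A {\bf tuple} $\hs=(\sigma_p)_p$ is a choice of such a representation at every
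prime, almost all of them unramified. Let $S_k(\hs)$ be the span of the newforms $h$ of weight $k$
and central character $\w$ such that $\pi_{h,p}$ has the type of $\sigma_p$ for all $p$. These
forms have level $N=\prod p^{a_p}$, where $p^{a_p}$ is the conductor of $\sigma_p$. Their
nebentypus $\kappa$ satisfies $\kappa(p)=\w_p(p)$ for $p\nmid N$ (so $\kappa$ is the inverse of the
character $\w'$ of \cite{K}). We always assume that $\kappa(-1)=(-1)^k$.

Twisting by a Dirichlet character permutes the spaces $S_k(\hs)$. So it is enough to treat
{\bf minimal} tuples, in which each $\sigma_p$ has the least conductor among its twists. For such a
tuple, each $p|N$ is of one of four kinds, to which we attach a number $d_p$.
\begin{enumerate}
\item[(i)] $\sigma_p$ is principal series, and $\w_p$ has conductor exponent $c=a_p$. Put
$d_p=(p+1)p^{c-1}$.
\item[(ii)] $\sigma_p=\St\otimes\mu$ with $\mu$ unramified. Put $d_p=\frac{p-1}2$.
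\item[(iii)] $\sigma_p$ is supercuspidal and $a_p=2c$. Its Langlands parameter is induced from a
character $\theta$ of the unramified quadratic extension $E=E_p$ of $\Q_p$. Put $d_p=(p-1)p^{c-1}$.
\item[(iv)] $\sigma_p$ is supercuspidal and $a_p=2m+1$. It is compactly induced from data
$(E,\Pi,\theta)$ recalled in \S\ref{odd}. Here $E=E_p$ is a ramified quadratic extension with prime
element $\Pi$, and $\theta$ is a character of $E^*$ extending $\w_p$ such that
$\theta(1+x)=\psi(\Tr\alpha x)$ for $x\in\p_E^m$, where $\alpha=p^{-m-1}\Pi$ and $\psi$ is a
character of $\Q_p$ with kernel $\Z_p$. Put $d_p=\frac{p^2-1}2p^{m-1}$.
\end{enumerate}
Let $R$ be the product of the primes of kinds (ii)--(iv), and let $s$ be their number. If $R=1$,
then $S_k(\hs)=S_k(N,\kappa)$ with $\kappa$ primitive, and the classical trace formula \cite{Hi}
applies. Our main theorem treats every other case.

For an imaginary quadratic field $K$ with class number $h_K$ and $w_K$ roots of unity, put
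$h'(K)=2h_K/w_K$. For a nonreal number $\g$ of argument $\varphi$, put
$U_k(\g)=\sin((k-1)\varphi)/\sin\varphi$.

\begin{theorem}\label{main}
Let $\hs$ be a minimal tuple with $R>1$, let $k\ge2$, and let $n$ be prime to $R$. Then
\begin{multline}\label{trace}
\tr(T_n|S_k(\hs))=n^{k/2-1}\Biggl[\kappa(\sqrt n)\frac{k-1}{12}\prod_{p|N}d_p
-\frac12\sum_{M|R}\ \sum_{\substack{t\in M\Z\\ t^2<4nM}}U_k(\g)\,h'(K)\prod_p\Phi_p(\g)\Biggr]\\
+(-1)^s\delta_0\sum_{d|n}d.
\end{multline}
Here $\g$ is a root of $P_\g(X)=X^2-tX+nM$, $K=\Q(\g)$, and $\kappa(\sqrt n)=0$ if $n$ is not a
square. We set $\delta_0=1$ if $k=2$ and $\sigma_p=\St$ for all $p|N$, and $\delta_0=0$ otherwise.

The local factors are as follows. Let $D_K$ be the discriminant of $K$, and put
\[\eta=\Bigl(\frac{D_K}p\Bigr),\qquad j=\tfrac12\ord_p\frac{t^2-4nM}{D_K}.\]
If $\eta\ne1$, put $\ell=2j+1+\eta$ and write $\g=z+p^j\beta$, where $z\in\Z_p$ and $\Z_p[\beta]$
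is the ring of integers of $K_p=K\otimes\Q_p$. Take $\beta$ to be a prime element if $\eta=0$, and
take $z=0$ if $p|M$.

If $p\nmid N$, then $\Phi_p(\g)$ equals
\begin{equation}\label{up}
u_p(\g)=1+(p-\eta)\frac{p^j-1}{p-1}.
\end{equation}

If $p$ is of kind {\rm(i)}, then
\begin{equation}\label{ps}
\Phi_p(\g)=\begin{cases}
p^j\sum_{x\in\Z_p^*,\ P_\g(x)=0}\ol{\w_p(x)}&\text{if }\eta=1,\\[4pt]
\ol{\w_p(z)}\,\dfrac{2(p-\eta)p^j-(1-\eta)d_p}{p-1}&\text{if }\eta\ne1,\ p\nmid n,\ \ell\ge2c-1,\\[6pt]
0&\text{otherwise.}\end{cases}
\end{equation}

If $p|R$, then $\Phi_p(\g)=0$ when $\eta=1$, and otherwise
$\Phi_p(\g)=\frac{1-\eta}2\,\ol{\Theta_p(\g)}$. For kind {\rm(ii)}, $\Theta_p(\g)=-\mu(nM)$. For
kinds {\rm(iii)} and {\rm(iv)},
\begin{equation}\label{deep}
\Theta_p(\g)=-\frac{2d_p}{p-1}\,\w_p(z)\qquad\text{if $p\nmid M$ and }\ell\ge a_p-1.
\end{equation}
Outside this range $\Theta_p(\g)=0$, except in two cases. For kind {\rm(iii)} and $\eta=-1$,
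\begin{equation}\label{ev}
\Theta_p(\g)=(-1)^{c+j}p^j\bigl(\theta(\g)+\theta(\ol\g)\bigr).
\end{equation}
For kind {\rm(iv)} and $\eta=0$,
\begin{equation}\label{od}
\Theta_p(\g)=p^j\sum_{\xi}\theta(x)\,
\psi\Bigl(\Tr\frac{\alpha P_\g(x)}{x(\ol x-x)}\Bigr),\qquad x=z+p^j\xi.
\end{equation}
In this sum $\xi$ runs over the prime elements of $E$, modulo $1+\p_E^{m-j}$, that satisfy
$P_\beta(\xi)\in\p_E^{m-j+1+v}$, where $P_\beta$ is the minimal polynomial of $\beta$ and
$v=\ord_pM$. The sum has at most $2p$ terms if $p$ is odd, and at most $16$ terms if $p=2$.
\end{theorem}

\noindent{\em Remarks:} 1. Theorem 1.1 of \cite{K} is the case where $k>2$ and all $p|N$ are of kind
(iii) with $c=1$ or of kind (iv) with $m=1$. Our $\Phi_p$ is that of \cite{K} divided by the
ramification index of $p$ in $K$. The spaces studied in \cite{KM} are direct sums of spaces $S_k(\hs)$.
\vskip .1cm

2. The function $\Theta_p$ is the character of $\sigma_p$, and such characters have a long
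history; see \cite{SS}, \cite{Ku}. Hijikata, Saito and Yamauchi \cite{HSY} computed them on the
quaternion algebra for odd $p$ and applied them to trace formulas of Hecke operators, and
Takahashi \cite{Ta} treated the wildly ramified case. Formulas \eqref{deep} and \eqref{ev} are
classical, and \eqref{ps} is a closed form of a factor in \cite{Hi}. The purpose of \eqref{od} is
to give one short expression that is valid for all $p$, all $m$ and all ramified tori, whether or
not $\sigma_p$ is dihedral. We prove all of these formulas, over any $p$-adic field in the
supercuspidal case.
\vskip .1cm

3. We do not obtain a closed formula for an individual principal series representation. Fixing one
amounts to fixing the eigenvalue of $T_p$, and already for twists of Ramanujan's $\Delta$ this
includes deciding whether $\tau(p)=0$. However, \eqref{trace} allows $n$ to be divisible by primes
of kind (i). It therefore gives the traces of all monomials in the relevant $T_p$, and so
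determines these finer dimensions by a finite computation in each case.

\subsection{Dimension formulas and existence of newforms}

For $n=1$ few terms survive, and most of them can be expressed through root numbers. Put
\[\g_1=\tfrac{1+\sqrt{-3}}2,\qquad\g_2=1+i,\qquad\g_3=\tfrac{3+\sqrt{-3}}2.\]

\begin{theorem}\label{dim}
For $\hs$ and $k$ as in Theorem \ref{main},
\begin{align*}
\dim S_k(\hs)={}&\frac{k-1}{12}\prod_{p|N}d_p
+\delta(2|k)\frac{(-1)^{k/2}}2\sum_{M|R}h'\bigl(\Q(\sqrt{-M})\bigr)\prod_{p|2N}\Phi_p(\sqrt{-M})\\
&-\sum_{M|R,\ M\le3}U_k(\g_M)\,h'\bigl(\Q(\g_M)\bigr)\prod_{p|N}\Phi_p(\g_M)+(-1)^s\delta_0,
\end{align*}
where $\delta(\cdot)$ is the indicator function. For every $p|R$,
\begin{equation}\label{roots}
\Phi_p(\sqrt{-M})=\frac{1-\eta}4\sum_{\chi^2\w_p=1}\chi(M)\,\e(\tfrac12,\sigma_p\otimes\chi),
\end{equation}
the sum running over characters $\chi$ of $\Q_p^*$.
\end{theorem}

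The sum in \eqref{roots} has $0$ or $4$ terms for odd $p$, and $0$ or $8$ terms for $p=2$. The
following special case extends \cite[Theorem 1.2]{K}, and the formula of \cite{KM} without
auxiliary level, to arbitrary conductor exponents and to weight $2$.

\begin{corollary}\label{oddlevel}
Let $\hs$ be minimal, with $\w=1$, $N$ odd, and $\sigma_p$ supercuspidal for all $p|N$. Let $T$ be
the product of the primes with $a_p$ odd, and let $s_0$ be the number of $p|N$ with $a_p$ even. If
$T>3$ and $k\ge2$ is even, then
\[\dim S_k(\hs)=\frac{k-1}{12}\prod_{p|N}d_p+\Delta(\hs)\,\e(k,\hs)\,2^{s_0}b_T\,h_{\Q(\sqrt{-T})}.\]
Here $\e(k,\hs)=(-1)^{k/2}\prod_{p|N}\e(\frac12,\sigma_p)$ is the global root number, and
$b_T=\frac12,\,2,\,1$ for $T\equiv1\bmod 4$, $T\equiv3\bmod8$, $T\equiv7\bmod8$ respectively.
The factor $\Delta(\hs)$ is $1$ if $E_p\cong\Q_p(\sqrt{-T})$ for all $p|N$, and $0$ otherwise.
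\end{corollary}

Existence of newforms with given local behavior is known with finitely many exceptions for
inertial types \cite{W}, and in sufficiently large weight when Atkin--Lehner signs are also fixed
\cite{DPT}. Some effective cases are in \cite{Ma} and \cite{KM}. We find the exact weight from which
there is no exception at any level.

\begin{theorem}\label{exist}
Let $\hs$ be any tuple, and suppose $\kappa(-1)=(-1)^k$.
\begin{enumerate}
\item[(a)] If $k\ge27$, then $S_k(\hs)\ne0$. This fails for $k=26$, $N=6$, $\hs=(\St,\St)$.
\item[(b)] If $k\ge9$, $N>1$, and $\sigma_p$ is supercuspidal for all $p|N$, then $S_k(\hs)\ne0$.
This fails for $k=8$, $N=4$.
\end{enumerate}
\end{theorem}

\section{Notation and Haar measure}\label{notation}

Let $F$ be a $p$-adic field with integers $\O$, prime ideal $\p=\varpi\O$, valuation $\ord$, and
residue field of order $q$. Let $\psi$ be a character of $F$ that is trivial on $\O$ but not on
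$\p^{-1}$, and let $\nu$ be the unramified quadratic character of $F^*$. We write $a(\cdot)$ for
conductor exponents. For a quadratic extension we write $\Tr$, $\Nm$ and $x\mapsto\ol x$ for the
trace, norm and conjugation.

Put $G=\GL_2(F)$, with center $Z$. Let $\D$ be the quaternion division algebra over $F$, with maximal
order $\O_\D$ and prime ideal $\P_\D$, and put $U_\D^i=1+\P_\D^i$ for $i\ge1$. We normalize Haar
measure on $G/Z$ and on $\D^*/F^*$ by giving volume $1$ to the images of $\GL_2(\O)$ and
$\O_\D^*$. Then $\D^*/F^*$ has volume $2$.

For a quadratic \'etale algebra $K$ over $F$, we give volume $1$ to the image of $\O_K^*$ in
$K^*/F^*$. If $K$ is a field, the total volume is then the ramification index $2/(1-\eta)$. The
groups $\C^*/\R^*$ and $\mathbf H^*/\R^*$, where $\mathbf H$ denotes Hamilton's quaternions, receive
volume $1$. Orbital integrals are taken with respect to the quotient measures.

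\section{The trace formula}

\subsection{Background on square-integrable representations}\label{bg}

Let $\sigma$ be a square-integrable representation of $G$ with unitary central character $\w$,
character $\Theta$ and formal degree $d_\sigma$. The Jacquet--Langlands correspondence attaches to it
an irreducible representation $\sigma'$ of $\D^*$. It commutes with twisting, sends $\St$ to the
trivial representation, and satisfies
\begin{equation}\label{JL}
\Theta(\g)=-\tr\sigma'(\g)\quad(\g\text{ elliptic}),\qquad d_\sigma=\tfrac{q-1}2\dim\sigma'.
\end{equation}
If $\sigma$ is supercuspidal, then $a(\sigma)-1$ is the least $i\ge1$ for which $\sigma'$ is trivial
on $U_\D^i$. See \cite[\S15]{JL} and \cite[\S\S54--56]{BH}. For $F=\Q_p$ and $\sigma$ of kind
(ii)--(iv), the formal degree is the number $d_p$. The descriptions of kinds (iii) and (iv) are in
\cite[\S3]{Tu1} and \cite[\S\S15, 20, 34]{BH}.

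There is a locally constant function $f_\sigma$ on $G$, compactly supported modulo $Z$ and
transforming under $Z$ by $\ol\w$, with the following properties (\cite{Ka}, \cite[\S2]{Ko}).
\begin{itemize}
\item Let $\pi$ be irreducible with central character $\w$. Then $\tr\pi(f_\sigma)=1$ if
$\pi\cong\sigma$. It equals $-1$ if $\pi=\mu\circ\det$ and $\sigma=\St\otimes\mu$, and it is $0$
otherwise.
\item $f_\sigma(1)=d_\sigma$.
\item The regular split orbital integrals of $f_\sigma$ vanish, and for elliptic $\g$,
\begin{equation}\label{HC}
\int_{G/Z}f_\sigma(g\g g^{-1})\,dg=\ol{\Theta(\g)}.
\end{equation}
\end{itemize}
For supercuspidal $\sigma$ one may take $f_\sigma(g)=d_\sigma\ol{\langle\sigma(g)w,w\rangle}$ for
any unit vector $w$. For special $\sigma$ one takes a twist of the negative of the Euler--Poincar\'e
function.

\subsection{The test function}\label{test}

Fix a prime $p_0|R$, and let $B$ be the quaternion algebra over $\Q$ ramified exactly at $p_0$ and
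$\infty$. Working on $B^*$ is the route suggested in \cite[\S1.2]{K} for weight $2$ and for special
components. We define $f=\prod f_v$ on $B^*(\A)$, transforming under the center by $\ol\w$, as follows.
\begin{itemize}
\item $f_\infty$ is the character of $\operatorname{Sym}^{k-2}\otimes\Nrd^{1-k/2}$. Thus
$f_\infty(\g)=U_k(\g)$ and $f_\infty(1)=k-1$.
\item $f_{p_0}=\frac12\ol{\tr\sigma_{p_0}'}$, and $f_p=f_{\sigma_p}$ for the other $p|R$.
\item For $p\nmid N$, $f_p$ is supported on $Z\mathcal M_p$ and equals $1$ on
$\mathcal M_p=\{g\in M_2(\Z_p):\det g\in n\Z_p^*\}$.
\item For $p$ of kind (i), let $\mathcal M_p'$ consist of the $g=\smat{*}{*}{y}{x}\in\mathcal M_p$
with $y\in p^c\Z_p$ and $x\in\Z_p^*$. Then $f_p$ is supported on $Z\mathcal M_p'$, and
$f_p(g)=d_p\ol{\w_p(x)}$ for such $g$.
\end{itemize}

\begin{proposition}\label{global}
Formula \eqref{trace} holds if $\Phi_p(\g)$ is defined to be the orbital integral of $f_p$ for
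$p\nmid R$, and for $p|R$ to be $0$ if $\eta=1$ and $\frac{1-\eta}2\ol{\Theta_p(\g)}$ otherwise, with
$\Theta_p$ the character of $\sigma_p$.
\end{proposition}

\begin{proof}
The quotient $\A^*B^*\bs B^*(\A)$ is compact. We compute in two ways the trace of $f$ on the
$L^2$-space with central character $\w$.

By \cite[\S\S14--16]{JL}, the infinite-dimensional constituents not killed by $f_\infty$ correspond
bijectively to the newforms $h$ of weight $k$ that are square-integrable at $p_0$, and they occur
with multiplicity one. At $p|R$ the local trace is $1$ if $\pi_{h,p}\cong\sigma_p$, and $0$
otherwise. Put $r=\ord_pn$, and let $a_m(h)$ denote the Fourier coefficients of $h$. At $p\nmid N$ the
local trace is $p^{r(1-k/2)}a_{p^r}(h)$ if $\pi_{h,p}$ is unramified, and $0$ otherwise
\cite[\S4.1]{K}.

Let $p$ be of kind (i). The group $I_c$ of matrices in $\GL_2(\Z_p)$ that are upper triangular modulo
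$p^c$ has measure $1/d_p$, and $\mathcal M_p'$ is the disjoint union of the cosets
$\smat{p^r}b01I_c$ for $b\bmod p^r$. So $f_p$ acts as the projection onto the vectors on which
$\smat{*}{*}{*}{x}\in I_c$ acts by $\w_p(x)$, followed by $p^{r(1-k/2)}T_{p^r}$. Since
$a(\pi_{h,p})\ge a(\w_p)=c$, these vectors form a line if $a(\pi_{h,p})=c$, and are zero otherwise
\cite{Ca}. The condition $a(\pi_{h,p})=a(\w_p)$ says exactly that $\pi_{h,p}$ has the type of
$\sigma_p$. Hence the infinite-dimensional constituents contribute $n^{1-k/2}\tr(T_n|S_k(\hs))$.

A character $\chi\circ\Nrd$ can contribute only if $k=2$ and every $p|N$ is of kind (ii), with
$\mu=\chi_p$. Then $\chi$ is unramified at every prime and trivial on $\R^+$, so $\chi=1$. The
contribution is $(-1)^{s-1}\delta_0\sum_{d|n}d$.

We turn to the geometric side. By Eichler's mass formula \cite[V.2]{Vi}, the quotient has volume
$(p_0-1)/12$. Together with \eqref{JL}, this shows that the identity contributes
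$\kappa(\sqrt n)\frac{k-1}{12}\prod d_p$.

Consider a noncentral class in $B^*/\Q^*$ with nonzero orbital integral. By the support conditions,
$\ord_p\Nrd\g\equiv\ord_pn\bmod2$ for $p\nmid R$. So we may scale $\g$, uniquely up to sign, so that
$\Nrd\g=nM$ with $M|R$. Its trace $t$ is integral at $p\nmid R$, again by the support conditions. At
$p|R$ the algebra $K_p$ is a field, so $t$ is integral, and $p|t$ if $p|M$. Conversely, each
$X^2-tX+nM$ with $t^2<4nM$ that is irreducible over $\Q_{p_0}$ determines one conjugacy class in
$B^*$.

The pairs $(t,M)$ and $(-t,M)$ give the same class in $B^*/\Q^*$. The centralizer of $\g$ in
$B^*/\Q^*$ contains $K^*/\Q^*$ with index $1$ if $t\ne0$ and index $2$ if $t=0$
(compare \cite[Lemma 3.4]{K}). Thus each pair $(t,M)$ has weight $\frac12$.

With our measures, $K^*\A^*\bs\A_K^*$ has volume $h_K/|\O_K^*/\{\pm1\}|=h'(K)$. The orbital integral
at $\infty$ is $U_k(\g)$. At $p|R$ it is $\Phi_p(\g)$ if $p\ne p_0$, by \eqref{HC}, and it is
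$-\Phi_p(\g)$ if $p=p_0$, by \eqref{JL}. This gives \eqref{trace}.
\end{proof}

For $p\nmid N$, formula \eqref{up} is the computation in \cite[\S\S4.4--4.5]{K}, adjusted to our
measures. For kind (ii), the value of $\Theta_p$ follows from \eqref{JL}. The next section proves
\eqref{ps}--\eqref{od}, which completes the proof of Theorem \ref{main}.

\section{Local orbital integrals at primes $p|N$}

\subsection{Principal series types}

\begin{proposition}
Formula \eqref{ps} holds for $p$ of kind {\rm(i)}.
\end{proposition}

\begin{proof}
Apart from a null set, the conjugacy class of $\g$ consists of the matrices
\[\begin{pmatrix}t-x&y\\-P_\g(x)/y&x\end{pmatrix},\qquad x\in\Q_p,\ y\in\Q_p^*.\]
The lower triangular group acts transitively on these and preserves $dx\,dy/|y|$, so the invariant
measure is a multiple of this one. Let $X_r=\{x\in\Z_p:P_\g(x)\in p^r\Z_p\}$. Integrating over $y$,
we find a constant $C$ such that
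\[u_p(\g)=C\sum_{r\ge0}\meas(X_r),\qquad
\Phi_p(\g)=Cd_p\sum_{r\ge c}\int_{X_r\cap\Z_p^*}\ol{\w_p(x)}\,dx.\]

If $\eta\ne1$, then $X_r=z+p^{\lceil r/2\rceil}\Z_p$ for $r\le\ell$, and $X_r$ is empty for $r>\ell$.
If $\eta=1$ and the roots are $x_1,x_2$, then $X_r=x_1+p^{\lceil r/2\rceil}\Z_p$ for $r\le2j$, and
$X_r$ is the disjoint union of the two discs $x_i+p^{r-j}\Z_p$ for $r>2j$. Comparison with
\eqref{up} gives $C=p^j(p-\eta)/(p+1)$ in all cases.

The integral of $\ol{\w_p}$ over a disc $x+p^\rho\Z_p\subset\Z_p^*$ is $p^{-\rho}\ol{\w_p(x)}$ if
$\rho\ge c$, and $0$ otherwise. So for $\eta=1$, each unit root $x_i$ contributes
\[Cd_p\,\ol{\w_p(x_i)}\sum_{\rho\ge c}p^{-\rho}=p^j\,\ol{\w_p(x_i)}.\]
For $\eta\ne1$ and $p|n$, the set $X_1$ contains no unit. For $\eta\ne1$ and $p\nmid n$ we get
\[\Phi_p(\g)=(p-\eta)p^{j+c-1}\,\ol{\w_p(z)}\sum_{r=2c-1}^{\ell}p^{-\lceil r/2\rceil},\]
and summing the series gives \eqref{ps}.
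\end{proof}

\subsection{Preliminaries for supercuspidals}

In the next three subsections $F$ is arbitrary, and $\sigma$ is a minimal supercuspidal with
conductor exponent $a$. Let $\g\in G$ be elliptic with $v=\ord(\det\g)\in\{0,1\}$, and put
$K=F[\g]$. Write $\g=z+\varpi^j\beta$ and define $\eta$ and $\ell$ as in Theorem \ref{main}. We prove
\eqref{deep}--\eqref{od} with $q$ and $\varpi$ in place of $p$.

Embed $K$ in $\D$. If $v=0$ and $\ell\ge1$, then $z$ is a unit and $\g=z(1+X)$, where $X$ has
valuation exactly $\ell$ in $\D$. So \eqref{deep} follows from \S\ref{bg}. From now on we assume that
$v=1$ or $\ell\le a-2$.

\begin{lemma}\label{vanish}
We have $\Theta(\g)=0$ if $a$ is even and $K$ is ramified, or if $a$ is odd and $K$ is unramified.
\end{lemma}

\begin{proof}
If $v=1$, then $a$ is even, so $\sigma\cong\sigma\otimes\nu$ and $\Theta(\g)=0$. Suppose $v=0$, and put
$b=a-2$. By hypothesis $\ell<b$ and $b-\ell$ is odd.

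Choose a prime element $\varpi_\D$ of $\D$ with square $\varpi$ that normalizes an unramified
quadratic subfield. We use it to identify $U_\D^b/U_\D^{b+1}$ with $\mathbf F_{q^2}$. Decompose
$\sigma'$ into eigenspaces $V_\lambda$ for this group. Every $\lambda$ that occurs is nontrivial. If
$b$ is even, $\lambda$ is even nontrivial on the elements of trace zero. Otherwise it would factor
through $\Nrd$, and a twist of $\sigma$ would have smaller conductor.

If $\ell=0$, conjugation by $\g$ multiplies $\mathbf F_{q^2}$ by $\g/\ol\g\ne1$. So $\g$ fixes no
$V_\lambda$, and $\tr\sigma'(\g)=0$.

Let $\ell\ge1$, so that $\g$ and $U_\D^1$ preserve each $V_\lambda$. Let $x\varpi_\D^\ell$ be the
leading term of $X$, and put $Y=y\varpi_\D^{b-\ell}$. The commutator of $1+Y$ and $\g$ is congruent to
$1+YX-XY$ modulo $\P_\D^{b+1}$. If $\ell$ is odd, its image in $\mathbf F_{q^2}$ is $y\ol x-x\ol y$,
which runs over all elements of trace zero as $y$ varies. If $\ell$ is even, then
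$x\notin\mathbf F_q$, and the image $y(\ol x-x)$ runs over all of $\mathbf F_{q^2}$. In both cases
some conjugate of $\g$ by $U_\D^1$ acts on $V_\lambda$ as $\zeta\sigma'(\g)$ with a scalar
$\zeta\ne1$. Hence the trace on each $V_\lambda$ vanishes.
\end{proof}

\subsection{The case of even conductor exponent}

\begin{proposition}
If $a=2c$ and $K$ is unramified, then \eqref{ev} holds.
\end{proposition}

\begin{proof}
Identify $K$ with $E$, and let $\psi_0$ be a nontrivial character of $E/F$. We use the theorem of
Tunnell and Saito \cite{Tu2}, \cite{Sa}. It says that a character $\chi$ of $E^*$ extending $\w$
occurs in $\sigma'$ at most once, and that it occurs if and only if
\[\e(\tfrac12,\theta\chi^{-1},\psi_0)\,\e(\tfrac12,\theta^\iota\chi^{-1},\psi_0)=-1,\]
where $\theta^\iota(x)=\theta(\ol x)$.

Let $\theta_1,\theta_2$ be the twists of $\theta,\theta^\iota$ by the unramified quadratic character of
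$E^*$. Both extend $\w$. By Fr\"ohlich and Queyrut \cite{FQ}, $\e(\frac12,\lambda,\psi_0)=1$ for every
character $\lambda$ of $E^*/F^*$. By the formula for an unramified twist, the product above is
therefore $(-1)^{a(\chi/\theta_1)+a(\chi/\theta_2)}$.

Minimality of $\sigma$ gives $a(\theta_1/\theta_2)=c$. So the two exponents are either equal and at
least $c$, or one is $c$ and the other is smaller. Thus the characters in $\sigma'$ are the
$\theta_i\lambda$ with $i=1,2$, $a(\lambda)<c$ and $a(\lambda)\equiv c-1\bmod2$.

Put $S_b=\sum_{a(\lambda)\le b}\lambda(\g)$. Then $S_0=1$, $S_b=(q+1)q^{b-1}$ for $1\le b\le j$, and
$S_b=0$ for $b>j$. Since $j\le c-1$ and $\g$ is a unit,
\[\tr\sigma'(\g)=\bigl(\theta(\g)+\theta(\ol\g)\bigr)\sum_{b=0}^{c-1}(-1)^{c-1-b}S_b
=(-1)^{c-1}(-q)^j\bigl(\theta(\g)+\theta(\ol\g)\bigr).\qedhere\]
\end{proof}

\subsection{The case of odd conductor exponent}\label{odd}

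Let $a=2m+1$. Let $\fA=\smat{\O}{\O}{\p}{\O}$ be the Iwahori order, with radical $\P$. Then
\[\P^r=\begin{pmatrix}\p^{\lceil r/2\rceil}&\p^{\lfloor r/2\rfloor}\\
\p^{\lfloor r/2\rfloor+1}&\p^{\lceil r/2\rceil}\end{pmatrix},\qquad U^r=1+\P^r.\]
The annihilator of $\P^r$ under $\psi(\tr XY)$ is $\P^{-1-r}$. Embed $E$ in $M_2(F)$ by
$\Pi\mapsto\smat01{-\Nm\Pi}{\Tr\Pi}$, so that $E\cap\P^r=\p_E^r$, and put $\alpha=\varpi^{-m-1}\Pi$.
The representation attached to $(E,\Pi,\theta)$ is compactly induced from the character
\[\Lambda(x(1+X))=\theta(x)\psi(\tr\alpha X)\qquad(x\in E^*,\ X\in\P^m)\]
of $J=E^*U^m$. Every supercuspidal of conductor exponent $2m+1$ arises in this way, in every residue
characteristic (\cite{Ku}, \cite[\S15]{BH}; see also \cite[\S2]{KM}).

Extend $\Lambda$ by zero to $G$. It is a matrix coefficient, and $d_\sigma=\meas(J/Z)^{-1}$. So
\eqref{HC} gives
\begin{equation}\label{frob}
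\Theta(\g)=\frac1{\meas(J/Z)}\int_{G/Z}\Lambda(y\g y^{-1})\,dy.
\end{equation}

For $X\in M_2(F)$, let $X_E$ be the element of $E$ that has the same first row as $X$. We use this in
place of the orthogonal projection to $E$, which behaves badly when $p=2$. The first row of
$\Pi X-X\Pi$ equals the second row of $X-X_E$, and the first row of $\P^{r+1}$ equals the second row
of $\P^r$. Hence
\begin{equation}\label{comm}
\Pi X-X\Pi\in\P^{r+1}\iff X-X_E\in\P^r.
\end{equation}
The next lemma is the usual stationary phase argument, written in these coordinates.

\begin{lemma}\label{phase}
Let $g\in J$, and let $i\ge0$ and $r\ge1$ satisfy $2r+i\ge2m$. If $i>0$, assume $g\in\O^*U^i$. Then
the orbit of $g$ under conjugation by $U^r$ lies in $J$. If $g-g_E\in g\P^{2m-r}$, then $\Lambda$ is
constant on this orbit. Otherwise its average over the orbit is $0$.
\end{lemma}

\begin{proof}
Let $u=1+Y\in U^r$. Then $Y-gYg^{-1}\in\P^{r+i}\subset\P^m$, and
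\[ugu^{-1}g^{-1}\equiv1+Y-gYg^{-1}\mod\P^{2r+i}.\]
Since $\Lambda$ is trivial on $U^{2m}$, it follows that
\[\Lambda(ugu^{-1})=\Lambda(g)\,\psi\bigl(\tr((\alpha-g^{-1}\alpha g)Y)\bigr).\]
This character of $Y\in\P^r$ is trivial exactly when $\alpha-g^{-1}\alpha g\in\P^{-1-r}$, that is,
when $g\Pi-\Pi g\in g\P^{2m+1-r}$. Now apply \eqref{comm}.
\end{proof}

\begin{proposition}\label{oddprop}
If $a=2m+1$ and $K$ is ramified, then \eqref{od} holds. The sum has at most $2q^{d-v}$ terms, where
$\p^d$ is the discriminant of $K/F$.
\end{proposition}

\begin{proof}
Our standing assumption gives $j\le m-1$. Each conjugate of $\g$ has the form $g=z+\varpi^j\beta'$
with $\beta'$ conjugate to $\beta$. Call $g$ {\em centered} if $\beta'\in\P$.

{\em Step 1: only centered conjugates contribute to \eqref{frob}.} If $v=1$, every conjugate in $J$ is
centered. Suppose $v=0$, and let $g\in J$ be a conjugate of $\g$. Then $g\in\O^*U^1$. Let $i$ be
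maximal with $g\in\O^*U^i$, and write $g=z'+X$ with $z'\in\O^*$ and $X\in\P^i$. Then
\begin{equation}\label{ineq}
i\le\ord(\det X)=\ord\Nm(z-z'+\varpi^j\beta)\le2j+1\le2m-1.
\end{equation}
If $i$ is odd and $\ord(\det X)=i$, then $g$ is centered. Indeed, $\varpi^{(1-i)/2}X$ is then a prime
element of $F[g]$ lying in $\P$, so every prime element of $F[g]$ lies in $\P$.

Now suppose $g$ is not centered. Then $i\le2m-2$ by \eqref{ineq}, and we apply Lemma \ref{phase} with
$r=2m-1-i$. If the average of $\Lambda$ were nonzero, we would have $X-X_E\in\P^{i+1}$. By maximality
of $i$, the element $X_E\in\p_E^i$ would not lie in $F+\p_E^{i+1}$. So $i$ would be odd and
$\ord(\det X)=i$, a contradiction. Conjugation by $U^r$ preserves both $i$ and the property of being
centered. Hence the conjugates that are not centered contribute $0$.

{\em Step 2: parametrizing the centered conjugates.} The map $g\mapsto\xi=\beta'_E$ is a bijection from
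the centered conjugates to the prime elements $\xi=b+y\Pi$ of $E$, where $b\in\p$ and $y\in\O^*$.
Indeed, $\beta'$ has first row $(b,y)$, and its second row is then forced to be
$(-P_\beta(b)/y,\ \Tr\beta-b)$. Conjugation by $\smat10{c'}{d'}$ sends $(b,y)$ to
$(b-yc'/d',\,y/d')$. So the lower triangular elements of $\fA^*$ act transitively, and the invariant
probability measure corresponds to the uniform measure on $\xi$. Put $r=m-j$. The orbits of the lower
triangular elements of $U^r$ are the classes of $\xi$ modulo $1+\p_E^r$. There are $(q-1)q^{r-1}$ such
classes.

We may assume that $\g$ is centered. Then $y\g y^{-1}$ is centered exactly when $y$ lies in the
normalizer $\fA^*K^*=\fA^*E^*$ of $\fA$. This group contains $J$ with index $(q-1)q^{m-1}$. By Step 1,
$\Theta(\g)$ is $(q-1)q^{m-1}$ times the average of $\Lambda$ over the centered conjugates.

Apply Lemma \ref{phase} with this $r$, taking $i=2j+1$ if $v=0$ and $i=0$ if $v=1$. It shows that we
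may restrict to those $g$ with $g-g_E\in\P^{m+j+v}$, that is,
\begin{equation}\label{cond}
\beta'-\xi\in\P^{r+v}.
\end{equation}
Every such $g$ lies in $J$, and by the lemma both \eqref{cond} and the value $\Lambda(g)$ depend only
on the $U^r$-orbit. Therefore
\[\Theta(\g)=q^j\sum\Lambda(g),\]
summed over the classes of $\xi$ modulo $1+\p_E^r$ that satisfy \eqref{cond}.

Since $P_\beta(\beta')=0$, the first row of $P_\beta(\xi)$ is $(b,y)(\xi-\beta')$. This is $y$ times
the second row of $\xi-\beta'$. So \eqref{cond} is equivalent to $P_\beta(\xi)\in\p_E^{r+1+v}$.

{\em Step 3: the summand.} Put $x=g_E=z+\varpi^j\xi$. Then
\[\Lambda(g)=\theta(x)\,\psi\bigl(\tr(\alpha x^{-1}(g-x))\bigr).\]
We claim that
\begin{equation}\label{newton}
\tr\bigl(w(g-x)\bigr)=\Tr\frac{wP_\g(x)}{\ol x-x}\qquad\text{for all }w\in E.
\end{equation}
It suffices to check this on the basis $1,\ol x$. The left side is $\tr\g-\Tr x$ for $w=1$. For
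$w=\ol x$ it is $\det\g-\Nm x$, because $\ol x$ is the adjugate of $x$ and $\det(g-x)=0$. The right side
takes the same two values, since
\[P_\g(x)=(\Tr x-\tr\g)\,x+(\det\g-\Nm x).\]
Taking $w=\alpha/x$ in \eqref{newton} proves \eqref{od}.

{\em Step 4: the number of terms.} Extend the normalized valuation of $E$ to an algebraic closure. Then
$\beta-\ol\beta$ has valuation $d$. If $P_\beta(\xi)\in\p_E^{r+1+v}$, one of $\xi-\beta$ and
$\xi-\ol\beta$ thus has valuation at least $r+1+v-d$. Each root accounts for at most $q^{d-v}$ classes
modulo $\p_E^{r+1}$.
\end{proof}

For $F=\Q_p$ we have $d=1$ if $p$ is odd and $d\le3$ if $p=2$. This completes the proof of Theorem
\ref{main}. If $p$ is odd and $v=1$, Hensel's lemma shows that the classes in \eqref{od} are
represented by the roots of $P_\g$ in $E$. Thus
\begin{equation}\label{tame}
\Theta(\g)=\begin{cases}\theta(\g)+\theta(\ol\g)&\text{if }K\cong E,\\0&\text{otherwise}\end{cases}
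\qquad(p\text{ odd},\ v=1).
\end{equation}

\subsection{Elements of trace zero}

Computing characters in the Kirillov model goes back to \cite{GGP} and \cite[\S7]{JL}. At an element
of trace zero the computation reduces to counting fixed lines.

\begin{proposition}\label{tz}
Let $\sigma$ be any square-integrable representation of $G$, and let $\g=\smat0{-u}10$ be elliptic.
Then
\[\Theta(\g)=\frac12\sum_{\chi^2\w=1}\chi(u)^{-1}\e(\tfrac12,\sigma\otimes\chi).\]
\end{proposition}

\begin{proof}
First let $\sigma$ be supercuspidal, acting on its Kirillov space $V=C_c^\infty(F^*)$. For a character
$\chi$ of $F^*$ and $r\in\Z$, let $\phi_{\chi,r}$ be the restriction of $\chi^{-1}$ to $\varpi^r\O^*$,
extended by zero. The line $\C\phi_{\chi,r}$ depends only on $r$ and $\chi|_{\O^*}$, and $V$ is the
direct sum of these lines. The local functional equation \cite[Theorem 2.18]{JL} gives
\[\sigma(\g)\phi_{\chi,r}=\w(-1)\,(\w\chi)(u)\,\e(\tfrac12,\sigma\otimes\chi,\psi)\,
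\phi_{(\w\chi)^{-1},\,r'},\qquad r'=-r-a(\sigma\otimes\chi)-\ord u.\]
So $\g$ permutes the lines, and it fixes only finitely many of them.

For large $b$, let $\Gamma_b$ be the group generated by $\smat1{\p^b}01$, its conjugate by $\g$, and
the diagonal matrices with entries in $1+\p^b$. These groups are compact, open and normalized by $\g$,
and they shrink to $1$. Since $\Theta$ is locally constant at $\g$, we have
$\Theta(\g)=\tr(\sigma(\g)|V^{\Gamma_b})$ for large $b$. The fixed space of each of the three
generating subgroups is a sum of our lines, so the same is true of $V^{\Gamma_b}$. Hence $\Theta(\g)$ is
the sum of the eigenvalues of $\sigma(\g)$ on the lines that it fixes.

A fixed line requires $\chi^2\w=1$ on $\O^*$. Such a character of $\O^*$ has two extensions
$\chi,\chi\nu$ that satisfy $\chi^2\w=1$ on $F^*$, and then $\w(-1)=1$. It gives one fixed line if
$a(\sigma\otimes\chi)+\ord u$ is even, with eigenvalue $\chi(u)^{-1}\e(\frac12,\sigma\otimes\chi)$, and
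none otherwise. Replacing $\chi$ by $\chi\nu$ multiplies this expression by
$(-1)^{a(\sigma\otimes\chi)+\ord u}$. The formula follows.

For special $\sigma$ we may twist and assume $\sigma=\St$. For $\chi^2=1$, the root number of
$\St\otimes\chi$ is $\chi(-1)$, except that it is $-1$ for $\chi=1$. As $-u$ is not a square, the right
side is $\frac12(\sum_\chi\chi(-u)-2)=-1=\Theta(\g)$.
\end{proof}

\section{Dimension formulas, existence, and an example}

\subsection{Dimension formulas}

\begin{proof}[Proof of Theorem \ref{dim}]
Take $n=1$ in \eqref{trace}. The conditions $M|t$ and $t^2<4M$ leave only $t=0$, or $t=\pm M$ with
$M\le3$. The terms for $t$ and $-t$ are equal. We have $U_k(\sqrt{-M})=-(-1)^{k/2}$ for even $k$, and
$U_k(\sqrt{-M})=0$ for odd $k$. Moreover $j=0$ in all cases, except that $j=1$ for $p=2$ and
$\g=\sqrt{-M}$ with $M\equiv3\bmod4$. This gives the dimension formula.

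Formula \eqref{roots} is the complex conjugate of Proposition \ref{tz}. Indeed, each
$\sigma_p\otimes\chi$ in the sum has trivial central character, so its root number is $\pm1$.
\end{proof}

The vanishing statements of Theorem \ref{main} restrict the terms further. Suppose that $\sigma_p$ is
supercuspidal for all $p|N$, and let $T$ be the product of the primes of kind (iv). Then
\begin{equation}\label{support}
\begin{gathered}
\text{$\sqrt{-M}$ contributes only if $M=T$ or $M=T/2$,}\\
\text{$\g_1$ only if $T|3$,\quad $\g_2$ only if $T=2$,\quad $\g_3$ only if $T=3$.}
\end{gathered}
\end{equation}
Indeed, a prime of kind (iii) cannot divide $M$, and a prime of kind (iv) with $j=0$ must ramify in $K$.

\begin{proof}[Proof of Corollary \ref{oddlevel}]
By \eqref{support}, only $\g=\sqrt{-T}$ contributes, and $u_2(\g)=2b_T$. Let $p|N$. By \eqref{ev} and
\eqref{tame}, and since $\theta(-1)=1$, we have $\Phi_p(\g)\ne0$ exactly when $K_p\cong E_p$.

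Let $\chi_1$ be a ramified quadratic character of $\Q_p^*$. It is tame, so twisting by it preserves the
conductor of $\sigma_p$. If $K_p\cong E_p$, then $a_p+\ord_pT$ is even, and \eqref{roots} becomes
\[\Phi_p(\g)=\tfrac{1-\eta}2\bigl(\e(\tfrac12,\sigma_p)+\chi_1(T)\e(\tfrac12,\sigma_p\otimes\chi_1)\bigr).\]
This is nonzero, so it equals $(1-\eta)\e(\frac12,\sigma_p)$. Taking the product over $p|N$ gives the
result.
\end{proof}

\subsection{Existence of newforms}

\begin{proof}[Proof of Theorem \ref{exist}(a)]
We may assume that $\hs$ is minimal. If $R=1$, then $S_k(\hs)=S_k(N,\kappa)$ contains the product of
$\Delta$ with an Eisenstein series of weight $k-12$. So let $R>1$, and put
\[A=\frac1{12}\prod_{p|R}\frac{p-1}2\ge\frac1{24}.\]
For each $\g$ appearing in Theorem \ref{dim}, define
\[m(\g)=c_\g\,h'(K)\prod_{p|R}\frac{1-\eta}2\prod_{p\nmid R}u_p(\g)\ge0,\]
where $c_\g=\frac12$ if $\g$ has trace zero and $c_\g=1$ otherwise.

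Consider first the tuple of level $R$ whose components are all $\St$. For even $k>2$, its space has
dimension
\begin{equation}\label{stdim}
(k-1)A-(-1)^s\sum_\g U_k(\g)m(\g).
\end{equation}
Each $\g$ has argument $\frac\pi2$, $\frac\pi3$, $\frac\pi4$ or $\frac\pi6$, so $U_{26}(\g)=1$ and
$U_{24}(\g)=-1$. Since \eqref{stdim} is nonnegative, we may take $k=26$ for even $s$ and $k=24$ for odd
$s$ to obtain
\begin{equation}\label{mass}
\sum_\g m(\g)\le25A.
\end{equation}

Now return to $\hs$. For $p|R$ we have $|\Theta_p|\le\dim\sigma_p'$. For $p$ of kind (i) we have
$|\Phi_p|\le d_pu_p$, by the definition of $f_p$. Let $\rho$ be the product of these numbers
$\dim\sigma_p'$ and $d_p$. By \eqref{JL} and Theorem \ref{dim}, for $k>2$,
\[\dim S_k(\hs)\ge\rho\Bigl((k-1)A-\sum_\g|U_k(\g)|\,m(\g)\Bigr).\]

Suppose $k$ is even. Then $|U_k(\g)|\le1$ for all $\g$, except that $|U_k(\g_3)|=2$ when
$k\equiv4\bmod6$. In that case $U_k(\g_1)=0$, and $m(\g_3)=m(\g_1)$ if $\g_3$ occurs. So the sum is at
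most $25A$ by \eqref{mass}, and the dimension is positive for $k\ge28$.

Suppose $k\ge27$ is odd. Only the $\g_M$ contribute, with $m(\g_M)\le\frac13,\frac14,\frac16$ and
$|U_k(\g_M)|\le1,\sqrt2,2$ for $M=1,2,3$. The sum is at most
$\frac23+\frac{\sqrt2}4<\frac{26}{24}\le(k-1)A$.

Finally, for $R=6$ we have $A=\frac1{24}$ and
\[\begin{array}{c||c|c|c|c|c|c|c}
\g&\sqrt{-1}&\sqrt{-2}&\sqrt{-3}&\sqrt{-6}&\g_1&\g_2&\g_3\\ \hline
24\,m(\g)&3&0&2&6&4&6&4
\end{array}\]
The entries sum to $25$, so \eqref{stdim} vanishes for $k=26$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exist}(b)]
Again we may assume that $\hs$ is minimal. Put $\rho_p=|\Phi_p(\g)|/d_p$ for $p|N$, and
$\rho_p=u_p(\g)$ for $p\nmid N$. Let $\mathcal E$ be the sum of the absolute values of the elliptic
terms in Theorem \ref{dim}, divided by $\prod d_p$. It suffices to show that $\mathcal E<\frac23$ for
odd $k$ and $\mathcal E<\frac34$ for even $k$.

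For $p|N$, \eqref{JL} gives $\rho_p\le(1-\eta)/(p-1)$. If $p=2$, $\eta=-1$ and $j=0$, then
$\rho_2\le1$ by \eqref{ev} and Lemma \ref{vanish}. (For $c=1$, note that $\theta(\g)$ is a primitive
cube root of unity.) So $\rho_p\le1$ always, except that $\rho_2\le3-\eta$ for $\g=\sqrt{-M}$ with
$M\equiv3\bmod4$. If $p|T$ and $j=0$, the sum \eqref{od} has at most $(p-1)p^{m-1}$ terms, and so
$\rho_p\le1/(p+1)$. By \eqref{support},
\[\mathcal E\le\begin{cases}\frac14+\frac13&\text{if }T=1,\\[2pt]
\frac13\bigl(\frac14+\frac12+\frac{\sqrt2}2\bigr)&\text{if }T=2,\\[2pt]
\frac14\bigl(\frac23+\frac13+\frac23\bigr)&\text{if }T=3.\end{cases}\]
All three bounds are less than $\frac23$.

Let $T>3$, with odd part $T_0\ge3$. Then $\mathcal E=0$ for odd $k$. For even $k$, only
$\sqrt{-T_0}$ and $\sqrt{-2T_0}$ can contribute. For $p|T_0$ we have $\rho_p\le2/(p^2-1)$ by
\eqref{tame}. Dirichlet's class number formula reads
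\[h'(K)=\Bigl(2-\Bigl(\frac{D_K}2\Bigr)\Bigr)^{-1}\sum_{0<x<|D_K|/2}\Bigl(\frac{D_K}x\Bigr).\]
It shows that $h'(K)\rho_2<M$ if $M\equiv3\bmod4$, and $h'(K)\rho_2\le M/2$ otherwise. Hence
\[\mathcal E<T_0\prod_{p|T_0}\frac2{p^2-1}=\prod_{p|T_0}\frac{2p}{p^2-1}\le\frac34.\]

For $N=4$ and $k=8$ we have $\Phi_2(\sqrt{-1})=-1$ and $\Phi_2(\g_1)=1$. The dimension is
$\frac7{12}-\frac14-\frac13=0$.
\end{proof}

\subsection{An example with $N=2^7$}

Take $k=2$, $\w=1$, $m=3$ and $\Pi=\sqrt{-2}$, and let $\psi(\frac14)=i$. The character $\theta$ is
determined by
\[a=\theta(\Pi)\in\{\pm1\},\qquad b=\theta(1+\Pi)\in\{\pm i\}.\]
This gives four supercuspidals, each with $d_2=6$. For $x=x_0+y\Pi$, the argument of $\psi$ in
\eqref{od} is
\[-\frac1{16y}\Bigl(x_0-t+\frac{nMx_0}{x_0^2+2y^2}\Bigr).\]
For $n=1,3,5$, the nonzero values of $\Theta_2$ with $t\ge0$ are as follows.
\[\begin{array}{c|c|c|c|c}
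n&(t,M)&K&h'(K)&\Theta_2(\g)\\ \hline\hline
1&(0,2)&\Q(\sqrt{-2})&1&2a\\ \hline
3&(2,1)&\Q(\sqrt{-2})&1&-2ib\\
3&(0,2)&\Q(\sqrt{-6})&2&2iab\\ \hline
5&(2,1)&\Q(\sqrt{-1})&1/2&-4\\
5&(0,2)&\Q(\sqrt{-10})&2&2a
\end{array}\]
Theorem \ref{main} gives
\[\dim S_2(\hs)=\frac{1-a}2,\qquad\tr T_3=(1-a)\,ib,\qquad\tr T_5=1-a.\]
For $a=1$ the space is zero, and both traces vanish as they must. For $a=-1$ we obtain two newforms of
level $128$, with $a_3=\pm2$ and $a_5=2$.

\end{document}
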